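\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{problem*}{Problem}
\newtheorem*{maintheorem*}{Main Theorem}

\newcommand{\A}{\mathbb{A}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\col}{\mathrm{Col}}
\newcommand{\res}{\upharpoonright}
\newcommand{\ka}{\kappa}

\title{Automorphisms of a Free Suslin Tree Without Kurepa Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Krueger and Stejskalov\'a that, given an inaccessible cardinal, one can add $\omega_2$-many almost disjoint automorphisms to a free Suslin tree so that the tree stays Suslin and the extension has no Kurepa tree. The forcing is theirs. We analyze it by means of two elementary lemmas about lifting finite forests to higher levels of the tree. The hardest part of the original proof, that quotients add no cofinal branches to $\omega_1$-trees, is reduced to a direct comparison of three conditions.
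\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{Introduction}

Two of the oldest questions about $\omega_1$-trees ask whether there is a \emph{Suslin tree}, one with no uncountable chain or antichain, and whether there is a \emph{Kurepa tree}, one with at least $\omega_2$-many cofinal branches. Both kinds of tree exist in the constructible universe, and both can be added by forcing. In the other direction, Silver showed that no Kurepa tree exists after an inaccessible cardinal is L\'evy collapsed to $\omega_2$ (\cite{silver}).

Automorphisms link the two questions. If a Suslin tree has $\omega_2$-many almost disjoint automorphisms, then they move a generic branch to $\omega_2$-many different places. The tree is then \emph{almost Kurepa}: forcing with it makes it a Kurepa tree. Jensen built such a tree from $\Diamond^+$ (see \cite{devlinj}), and Jech added one by forcing (\cite{jech72}). At the other extreme are Jensen's \emph{free} Suslin trees, which are rigid in a very strong sense. Since $\Diamond^+$ also yields a Kurepa tree, it was natural to ask whether the almost Kurepa phenomenon can occur without one. The question was raised in several forms.

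\begin{problem*}
Is the non-existence of Kurepa trees consistent with each of the following?
\begin{enumerate}
\item[(a)] \textsf{CH} holds and some c.c.c.\ poset of size $\omega_1$ adds a Kurepa tree (Jin and Shelah \cite{jinshelah}).
\item[(b)] $\Diamond$ holds and some Suslin tree has at least $\omega_2$-many automorphisms (Bilaniuk \cite{bilaniuk}).
\item[(c)] Some Suslin tree is almost Kurepa (folklore).
\item[(d)] Some Aronszajn tree is non-saturated, that is, has $\omega_2$-many almost disjoint uncountable downwards closed subtrees (Moore \cite{moore}).
\end{enumerate}
\end{problem*}

Krueger and Stejskalov\'a answered all four questions positively with the following theorem (\cite{KS}). The purpose of this article is to give a short and self-contained proof of it.

\begin{maintheorem*}[Krueger and Stejskalov\'a]
Let $\ka$ be inaccessible and let $T$ be a normal infinitely splitting free Suslin tree. Then for some poset $\p$, the following hold in every extension by $\col(\omega_1,<\!\ka) \times \p$:
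\begin{enumerate}
\item $\ka = \omega_2$;
\item $2^\omega = \omega_1$ and $2^{\omega_1} = \omega_2$, and \textsf{GCH} holds provided that in the ground model $2^\mu = \mu^+$ for all large enough $\mu$;
\item $T$ is Suslin;
\item $T$ has an almost disjoint family of $\omega_2$-many automorphisms;
\item there are no Kurepa trees.
\end{enumerate}
\end{maintheorem*}

In \cite{KS}, clause (2) asserts \textsf{GCH} with no proviso. The proviso is needed, because a set forcing changes neither $2^\mu$ nor $\mu^+$ once $\mu$ exceeds its size.

Lambie-Hanson and Stejskalov\'a have since adapted the techniques of \cite{KS} to a Mitchell-style forcing, obtaining an almost Kurepa Suslin tree in models with no weak Kurepa tree, where \textsf{CH} necessarily fails (\cite{LS}). We know of no other proof of the Main Theorem itself.

Our argument owes a great deal to \cite{KS}. The forcing is the one introduced there, up to equivalence. Our forests are a variant of the separated tuples of that article, and our two lifting lemmas correspond to its Extension and Key Properties. Freeness is applied as in \cite[Section 6]{KS} and, earlier, \cite[Lemma 3.7]{krueger}. The final contradiction comes from a binary tree of conditions, as in \cite{silver} and \cite[Section 11]{KS}.

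The main simplification is in the proof that a condition can be split in two while finitely many commitments are respected (\cite[Proposition 11.1]{KS}). The original proof constructs so-called nice conditions, each together with infinitely many master conditions, and then uses an $\omega_1$-chain of models to define the branch in an intermediate extension. Claim 2 of that proof compares two master conditions by way of a third, which is consistent with two disjoint tuples. We observe that the same comparison can be made for arbitrary conditions, about a single node of the branch, if the common part of the three conditions is allowed to grow. This gives Lemma \ref{fitting} (Fitting a Fork), and nice conditions are not needed at all.

Two further changes remove most of the bookkeeping. First, a forest records only the relations between nodes to which we are committed, rather than all relations that hold. So we never have to construct separated conditions, and one back-and-forth lemma replaces the six constructions in Sections 4 and 8 of \cite{KS}. Secondly, we do not require the coordinates of a condition to have a common top level. Parts of different conditions can then be combined freely, which does the work of Section 9 of \cite{KS}.

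Sections \ref{Extending} and \ref{Forests} contain the combinatorics. Section \ref{Preserving} shows that the forcing is totally proper and keeps $T$ Suslin, Section \ref{Branches} that its quotients add no branches, and Section \ref{Main} derives the Main Theorem.

\bigskip

\emph{Background and preliminaries:}
An \emph{$\omega_1$-tree} has height $\omega_1$ and countable levels. We write $T_\alpha$ for level $\alpha$ of $T$, $T \res \alpha$ for the union of the levels below $\alpha$, and $x \res \alpha$ for the node of $T_\alpha$ below $x$. The words ``above'' and ``below'' allow equality when applied to nodes or conditions. A \emph{normal} tree has a root, each of its nodes splits and has extensions on all higher levels, and nodes on a limit level are determined by their predecessors. So for distinct $x$ and $y$ on one level, there is a largest $\xi$ with $x \res \xi = y \res \xi$. A tree is \emph{infinitely splitting} if each node has infinitely many immediate successors.

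Given distinct nodes $x_0,\ldots,x_{n-1}$ on one level of $T$, where $n \ge 1$, the associated \emph{derived tree} consists of the tuples $(y_0,\ldots,y_{n-1})$ of nodes on a common level with $x_i \le_T y_i$ for all $i$, ordered componentwise. The tree $T$ is \emph{free} if all of its derived trees are Suslin. Two automorphisms are \emph{almost disjoint} if they agree at only countably many nodes. Trees are regarded as forcing posets under the reverse order.

The poset $\col(\omega_1,<\!\ka)$ is the countable support product, over $\tau < \ka$, of the posets of countable partial functions from $\omega_1$ to $\tau$. Let $N$ be a countable elementary substructure of $H(\lambda)$, for a large regular $\lambda$. A condition $q$ in a poset $\q \in N$ is a \emph{total master condition} over $N$ if each dense open $D \subseteq \q$ in $N$ has a member in $N$ which $q$ extends. The poset is \emph{totally proper} if, for club many $N$, every condition in $N$ extends to such a $q$. A totally proper poset adds no countable sequences of ordinals.

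We use the following standard fact.
\begin{enumerate}
\item[$(*)$] If $S \in N$ is a Suslin tree and $\mathcal X \in N$ is dense in $S$, then every $s \in S \setminus N$ is above a member of $\mathcal X \cap N$.
\end{enumerate}
Indeed, $N$ contains a maximal antichain of $S$ included in $\mathcal X$. Its downward closure is countable, hence a subset of $N$, so $s$ must be above the member of the antichain with which it is comparable.

\section{Extending Automorphisms} \label{Extending}

From now on, $T$ is a normal infinitely splitting free Suslin tree and $\ka$ is inaccessible. Freeness is used only in Lemma \ref{reflection} (Reflection), and inaccessibility only in Section \ref{Main}.

\begin{definition}
Let $\A$ be the set of all automorphisms $f$ of trees of the form $T \res (\alpha+1)$, where $\alpha < \omega_1$, ordered by reverse inclusion. We call $\alpha$ the \emph{top level} of $f$. For $f \in \A$ and $e \subseteq T_\beta \times T_\beta$, let
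$$
f^e = f \cup \{ (x \res \xi, y \res \xi) : (x,y) \in e, \ \xi \le \beta \}.
$$
\end{definition}

Any member of $\A$ which includes $f \cup e$ also includes $f^e$, so if there is one, then $f^e$ is an injective function. The converse for finite $e$ is the classical back-and-forth argument for countable normal trees.

\begin{lemma}[Back and Forth] \label{bf}
Let $f \in \A$ have top level $\alpha$, let $\alpha < \beta < \omega_1$, and let $e \subseteq T_\beta \times T_\beta$ be finite. Assume that $f^e$ is an injective function.
\begin{enumerate}
\item If $x \in T_\beta \setminus \dom(e)$, then $f^{e \cup \{(x,y)\}}$ is an injective function for infinitely many $y \in T_\beta$. The same holds with the roles of domain and range exchanged.
\item Some $g \in \A$ with top level $\beta$ includes $f^e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $h = f^e$ preserves levels, its domain and range are downwards closed, and it commutes with the maps $u \mapsto u \res \eta$. Since $T$ is normal and $e$ is finite, there is a largest $\xi$ with $x \res \xi \in \dom(h)$, and $\alpha \le \xi < \beta$. Only finitely many nodes of $T_{\xi+1}$ are in $\ran(h)$, so $h(x \res \xi)$ has infinitely many immediate successors outside of $\ran(h)$. Let $y \in T_\beta$ be above any one of them. For $\eta \le \xi$, the pair $(x \res \eta, y \res \eta)$ is already in $h$. For $\eta > \xi$, we have $x \res \eta \notin \dom(h)$ and $y \res \eta \notin \ran(h)$. So $y$ is as required. For the second statement, pass to inverses.

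(2) Apply the two halves of (1) alternately along an enumeration of $T_\beta$. This gives finite sets $e = e_0 \subseteq e_1 \subseteq \cdots$, whose union is a permutation of $T_\beta$, such that each $f^{e_n}$ is an injective function. Every node of $T \res (\beta+1)$ is below a node of $T_\beta$, so $g = \bigcup_n f^{e_n}$ is a permutation of $T \res (\beta+1)$. It preserves levels and commutes with restriction, so it is an automorphism.
\end{proof}

Taking $e = \emptyset$, we see that a member of $\A$ can be lengthened to any higher top level.

\section{The Forcing and Lifts of Forests} \label{Forests}

In this section, we define the forcing and prove the two lemmas on which the rest of the article depends.

\begin{definition}[The Forcing]
Let $\p$ be the countable support product of $\ka$-many copies of $\A$, and let $\q = \col(\omega_1,<\!\ka) \times \p$. For $p \in \q$ and $\tau < \ka$, we write $p(\tau)$ for the $\tau$-th automorphism of $p$. It is the identity on the root for all but countably many $\tau$. The \emph{height} of $p$ is the supremum of the top levels of the $p(\tau)$.
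\end{definition}

The collapse part of a condition is simply carried along in the arguments below.

\begin{definition}[Forests]
A \emph{forest on level $\alpha$} is a graph $E$ with a finite non-empty set of vertices in $T_\alpha$ and a finite set of edges $(x,\tau,y)$, where $x$ and $y$ are vertices and $\tau < \ka$ is the \emph{label} of the edge, which has no cycles when directions are ignored. A loop counts as a cycle, and so do two edges joining the same vertices. Let $E(\tau)$ be the set of pairs $(x,y)$ such that $(x,\tau,y)$ is an edge. A condition $p \in \q$
\begin{enumerate}
\item \emph{satisfies} $E$ if $E(\tau) \subseteq p(\tau)$ for all $\tau$;
\item is \emph{compatible} with $E$ if some $q \le p$ satisfies $E$;
\item \emph{fits} $E$ if it is compatible with $E$ and has height at most $\alpha$.
\end{enumerate}
\end{definition}

These properties are checked \emph{coordinatewise}. For example, $p$ is compatible with $E$ if and only if, for each $\tau$, some member of $\A$ includes $p(\tau) \cup E(\tau)$. If $p$ fits $E$, then by cutting a witness down to level $\alpha$ we get some $q \le p$ which both fits and satisfies $E$.

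\begin{definition}[Lifts]
Let $E$ be a forest on level $\alpha$ and let $\alpha \le \beta < \omega_1$. A \emph{lift} of $E$ to level $\beta$ is a forest obtained by replacing each vertex $x$ with some $x' \in T_\beta$ above $x$, and each edge $(x,\tau,y)$ with $(x',\tau,y')$.
\end{definition}

A condition which satisfies a lift of $E$ also satisfies $E$. The lifts of $E$, ordered by lifting, form a copy of the derived tree associated with the vertices of $E$.

\begin{lemma}[Every Lift] \label{every}
Suppose that $p$ fits a forest $E$ on level $\alpha$. Then:
\begin{enumerate}
\item $p$ fits every lift of $E$;
\item $p$ fits $F_0 \cup F_1$ whenever $F_0$ and $F_1$ are lifts of $E$ to level $\alpha+1$ with no vertex in common.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be the lift in (1) or the union in (2). We may assume that its level $\beta$ is greater than $\alpha$. Fix a label $\tau$ of $E$, and some $f \in \A$ with top level $\alpha$ which includes $p(\tau) \cup E(\tau)$. For $\xi \le \beta$, consider the pairs $(x \res \xi, y \res \xi)$ with $(x,y) \in F(\tau)$. If $\xi \le \alpha$, they belong to $f$. If $\xi > \alpha$, they form one copy, or two disjoint copies, of the injective function $E(\tau)$. So $f^{F(\tau)}$ is an injective function, and by Lemma \ref{bf} (Back and Forth) it is included in a member of $\A$.
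\end{proof}

\begin{lemma}[Some Lift] \label{some}
Suppose that $p$ is compatible with a forest $E$ on level $\alpha$, and that $\beta < \omega_1$ is at least $\alpha$ and at least the height of $p$. Then $p$ fits some lift of $E$ to level $\beta$. Moreover, any one node $z \in T_\beta$ which is above a vertex of $E$ can be made a vertex of this lift.
\end{lemma}

\begin{proof}
Fix $q \le p$ satisfying $E$ such that $q(\tau)$ has top level at least $\beta$ for every label $\tau$ of $E$. Choose one vertex $x$ in each connected component of $E$, together with some $x' \in T_\beta$ above it. If $z$ is given, let $z \res \alpha$ be among the chosen vertices and let $(z \res \alpha)' = z$. Now move outwards from the chosen vertices. For an edge $(x,\tau,y)$, put $y' = q(\tau)(x')$ if $x$ is reached first, and $x' = q(\tau)^{-1}(y')$ if $y$ is reached first. Since $q(\tau)(x) = y$, the new node is above the vertex which it replaces. Since $E$ has no cycles, each vertex is reached exactly once and each edge is used. So we obtain a lift which $q$ satisfies, and therefore $p$ fits it.
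\end{proof}

\section{Total Properness and the Preservation of Suslinness} \label{Preserving}

In this section, $N$ is a countable elementary substructure of $H(\lambda)$ containing $T$, $\ka$, and $\q$, and $\delta = N \cap \omega_1$. We build a total master condition from a descending sequence of conditions in $N$, while committing ourselves to its values on $T_\delta$ finitely many at a time.

\begin{definition}[Promises]
A \emph{promise} is a pair $(p,E)$, where $p \in N \cap \q$, $E$ is a forest on level $\delta$ whose labels are in $N$, and $p$ is compatible with $E$. A promise $(q,F)$ \emph{extends} $(p,E)$ if $q \le p$ and $E$ is a subgraph of $F$.
\end{definition}

\begin{lemma}[Reflection] \label{reflection}
Let $(p,E)$ be a promise and let $\mathcal X \in N$ be a set of forests. Assume that every forest which $p$ fits has a lift in $\mathcal X$. Then $E$ is a lift of a member of $\mathcal X \cap N$.
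\end{lemma}

\begin{proof}
Fix $\alpha < \delta$, at least the height of $p$, such that the vertices of $E$ have distinct predecessors in $T_\alpha$. Then $E$ is a lift of a forest $E_0 \in N$ on level $\alpha$, and $p$ fits $E_0$. The tree $S$ of all lifts of $E_0$ is in $N$, and it is Suslin because $T$ is free. By Lemma \ref{every} (Every Lift), $p$ fits every member of $S$, so $\mathcal X \cap S$ is dense in $S$. Now apply $(*)$ to $E \in S \setminus N$.
\end{proof}

\begin{lemma}[Meeting Dense Sets] \label{dense}
Let $(p,E)$ be a promise and let $D \in N$ be a dense open subset of $\q \times T$. Then there is $q \le p$ such that $(q,E)$ is a promise and $(q,x) \in D$ for every vertex $x$ of $E$.
\end{lemma}

\begin{proof}
Let $\mathcal X \in N$ be the set of forests $F$ for which there is some $q \le p$ which fits $F$ and has $(q,x) \in D$ for every vertex $x$ of $F$.

Suppose that $p$ fits $F$, and let $x$ be a vertex of $F$. Extend $p$ to satisfy $F$, and then further to some $q$ such that $(q,z) \in D$ for some $z$ above $x$. As $D$ is open, we can take the level of $z$ to be at least the height of $q$. By Lemma \ref{some} (Some Lift), $q$ fits a lift of $F$ which has $z$ as a vertex. Repeat this step, starting from $q$ and the lift, for each of the other vertices in turn. Since $D$ is open, the last lift is in $\mathcal X$.

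By Lemma \ref{reflection} (Reflection), $E$ is a lift of some $F \in \mathcal X \cap N$. Choose a witness $q$ for $F$ in $N$. Then $q$ fits $E$ by Lemma \ref{every} (Every Lift), and $q$ is as required because $D$ is open.
\end{proof}

\begin{lemma}[Adding an Edge] \label{edge}
Let $(p,E)$ be a promise, $\tau \in N \cap \ka$, and $x \in T_\delta \setminus \dom(E(\tau))$. Then for infinitely many $y \in T_\delta$, adding the edge $(x,\tau,y)$ and its endpoints to $E$ yields a promise. The same holds for $x \in T_\delta \setminus \ran(E(\tau))$ and the edge $(y,\tau,x)$.
\end{lemma}

\begin{proof}
By both parts of Lemma \ref{bf} (Back and Forth), applied to $p(\tau)$ and $E(\tau)$, compatibility with $p$ is retained for infinitely many $y$. No cycle is created as long as $y$ is different from $x$ and from the vertices of $E$.
\end{proof}

A \emph{task} is one of the following requirements on a promise $(p,E)$, where $x \in T_\delta$, $\tau \in N \cap \ka$, and $D \in N$ is dense open in $\q \times T$:
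$$
(p,x) \in D, \qquad x \in \dom(E(\tau)), \qquad x \in \ran(E(\tau)).
$$
There are countably many tasks, and a task once fulfilled stays fulfilled in all extensions. Any promise can be extended to fulfill a given task. For the first kind, add $x$ as a vertex and apply Lemma \ref{dense} (Meeting Dense Sets). For the other two, apply Lemma \ref{edge} (Adding an Edge) if necessary.

\begin{lemma}[Limits] \label{limits}
Let $\langle (p_n,E_n) : n < \omega \rangle$ be a sequence of promises, each extending the previous one, in which every task is eventually fulfilled. Define its \emph{limit} $q$ by taking the union of the collapse parts of the $p_n$ and letting
$$
q(\tau) = \bigcup_{n < \omega} \bigl( p_n(\tau) \cup E_n(\tau) \bigr)
$$
for all $\tau < \ka$. Then:
\begin{enumerate}
\item $q$ is a total master condition over $N$ which extends every $p_n$;
\item $(q,x) \in D$ for all $x \in T_\delta$ and all dense open $D \subseteq \q \times T$ in $N$;
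\item $q(\sigma)(x) \ne q(\tau)(x)$ for all $x \in T_\delta$ and all distinct $\sigma, \tau \in N \cap \ka$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $D \in N$ is dense open in $\q$, then the tasks for $D \times T$ ensure that some $p_n$ is in $D$. So (1) and (2) follow once we know that $q$ is a condition.

For $\tau \notin N$, $q(\tau)$ is the identity on the root. Let $\tau \in N \cap \ka$. By density, the top levels of the $p_n(\tau)$ are cofinal in $\delta$, so $f = \bigcup_n p_n(\tau)$ is an automorphism of $T \res \delta$. Each $E_n(\tau)$ is an injective function, so the tasks make $e = \bigcup_n E_n(\tau)$ a permutation of $T_\delta$. Suppose that $e(x) = y$ and $\xi < \delta$. Choose $n$ such that $(x,y) \in E_n(\tau)$ and $p_n(\tau)$ has top level at least $\xi$. Since $p_n$ is compatible with $E_n$, we have $f(x \res \xi) = y \res \xi$. Hence $q(\tau) = f \cup e$ is in $\A$.

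Finally, if $q(\sigma)(x) = q(\tau)(x) = y$ as in (3), then some $E_n$ would contain both $(x,\sigma,y)$ and $(x,\tau,y)$, and hence a cycle.
\end{proof}

For a generic filter $G$ on $\q$ and $\tau < \ka$, let $f_\tau = \bigcup \{ p(\tau) : p \in G \}$. By density, $f_\tau$ is an automorphism of $T$.

\begin{thm} \label{proper}
The poset $\q$ is totally proper. It forces that $T$ is Suslin and that the automorphisms $f_\tau$, for $\tau < \ka$, are pairwise almost disjoint.
\end{thm}

\begin{proof}
Let $p \in N \cap \q$. Start with a promise $(p,E)$ in which $E$ is a single vertex, fulfill the tasks one at a time, and let $q \le p$ be the limit. By Lemma \ref{limits}(1), this shows that $\q$ is totally proper.

Suppose that $N$ contains a name $\dot A$ for a maximal antichain of $T$. The set of pairs $(r,z)$ such that $r$ forces $z$ to be above a member of $\dot A$ is dense open in $\q \times T$ and belongs to $N$. By Lemma \ref{limits}(2), $q$ forces that every node of $T_\delta$ is above a member of $\dot A$, and hence that $\dot A$ is a subset of the countable set $T \res (\delta+1)$. Suppose that $N$ contains distinct $\sigma, \tau < \ka$. By Lemma \ref{limits}(3), $q$ forces that $f_\sigma$ and $f_\tau$ differ at every node of $T_\delta$, and hence at every higher node. Since $N$ can be chosen to contain any given $p$, $\dot A$, $\sigma$, and $\tau$, the theorem follows.
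\end{proof}

\section{Quotients Add No Cofinal Branches} \label{Branches}

Fix $\theta < \ka$. Dividing the coordinates of both the collapse and $\p$ at $\theta$, we identify $\q$ with a product $\q_{<\theta} \times \q_{\ge\theta}$. The \emph{lower part} of a condition is its component in $\q_{<\theta}$. A generic filter $G$ on $\q$ induces a generic filter $G_\theta$ on $\q_{<\theta}$. This section is devoted to the following theorem.

\begin{thm}[No New Branches] \label{branches}
If $U$ is an $\omega_1$-tree in $V[G_\theta]$, then every cofinal branch of $U$ in $V[G]$ belongs to $V[G_\theta]$.
\end{thm}

Let $\dot b$ be a $\q$-name for a subset of $\omega_1 \times \omega$.

\begin{definition}[Forks]
A \emph{fork below} $r \in \q$ is a pair of extensions of $r$ which have the same lower part and, for some $a \in \omega_1 \times \omega$, decide the statement $a \in \dot b$ in opposite ways.
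\end{definition}

\begin{lemma}[Existence of Forks] \label{forks}
If $r$ forces that $\dot b \notin V[G_\theta]$, then there is a fork below $r$.
\end{lemma}

\begin{proof}
Write $r = (v,p)$. Let $G$ be a generic filter containing $r$, let $b = \dot b^G$, and define
$$
c = \{ a : (w,p') \Vdash a \in \dot b \text{ for some } w \in G_\theta \text{ and some } p' \le p \}.
$$
Then $b \subseteq c$ and $c \in V[G_\theta]$, so there is some $a \in c \setminus b$. Let $w$ and $p'$ witness that $a \in c$. Choose $(w',p'') \in G$ below $r$, with $w' \le w$, which forces that $a \notin \dot b$. Then $(w',p')$ and $(w',p'')$ form a fork below $r$.
\end{proof}

The next lemma is the heart of the proof. Each member of a fork fits some lift of a given forest, but we need one lift which serves for both. So we find a third condition which satisfies both of these lifts, and ask which member of the fork it disagrees with.

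\begin{lemma}[Fitting a Fork] \label{fitting}
Suppose that $r$ forces that $\dot b \notin V[G_\theta]$, and that $r$ fits a forest $F$. Then there are a lift $F^*$ of $F$ and a fork below $r$ both of whose members fit $F^*$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the level of $F$. Choosing two immediate successors of each vertex, we get lifts $F_0$ and $F_1$ of $F$ to level $\alpha+1$ with no vertex in common. By Lemma \ref{every}(2), some $(v,p) \le r$ fits and satisfies $F_0 \cup F_1$.

By Lemma \ref{forks} (Existence of Forks), fix a fork $(w,p_0)$, $(w,p_1)$ below $(v,p)$, whose members disagree about $a \in \dot b$. Let $\beta > \alpha$ be at least the height of both. Extending $w$, we may assume that $w(\tau)$ has top level exactly $\beta$ for each label $\tau < \theta$ of $F$. For $i < 2$, the condition $(w,p_i)$ satisfies $F_i$, so by Lemma \ref{some} (Some Lift) it fits a lift $F_i'$ of $F_i$ to level $\beta$.

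We claim that $(w,p)$ is compatible with $F_0' \cup F_1'$. For a label $\tau < \theta$, the automorphism $w(\tau)$ has top level $\beta$, so it already includes both $F_0'(\tau)$ and $F_1'(\tau)$. For the labels $\tau \ge \theta$, note that $F_0' \cup F_1'$ is a lift of $F_0 \cup F_1$, so $(v,p)$ fits it by Lemma \ref{every} (Every Lift). This proves the claim.

Choose $(w',q) \le (w,p)$ which satisfies $F_0' \cup F_1'$ and decides $a \in \dot b$, and let $i < 2$ be such that $(w,p_i)$ decides it the other way. Then $(w',q)$ and $(w',p_i)$ form a fork below $r$. By Lemma \ref{some} (Some Lift), $(w',q)$ fits some lift $F^*$ of $F_i'$. By Lemma \ref{every} (Every Lift), $(w,p_i)$ also fits $F^*$. Since fitting is checked coordinatewise, so does $(w',p_i)$.
\end{proof}

\begin{lemma}[Splitting a Promise] \label{splitting}
Let $N$ be as in Section \ref{Preserving}, with $\theta, \dot b \in N$. Let $(p,E)$ be a promise such that $p$ forces that $\dot b \notin V[G_\theta]$. Then there is a fork $q_0, q_1$ below $p$ such that $(q_0,E)$ and $(q_1,E)$ are promises.
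\end{lemma}

\begin{proof}
Let $\mathcal X \in N$ be the set of forests which are fitted by both members of some fork below $p$. By Lemmas \ref{fitting} (Fitting a Fork) and \ref{reflection} (Reflection), $E$ is a lift of some $F \in \mathcal X \cap N$. Choose a fork in $N$ witnessing that $F \in \mathcal X$. Its members fit $E$ by Lemma \ref{every} (Every Lift).
\end{proof}

\begin{proof}[Proof of Theorem \ref{branches} (No New Branches)]
Suppose that the theorem fails. Passing to an isomorphic copy of the tree, we get a $\q_{<\theta}$-name $\dot U$ for an $\omega_1$-tree whose level $\xi$ is a subset of $\{\xi\} \times \omega$ for all $\xi$, a name $\dot b$ as above, and a condition $r$ forcing that $\dot b$ is a cofinal branch of $\dot U$ not in $V[G_\theta]$. Fix $N$ as in Section \ref{Preserving} containing $\theta$, $\dot b$, and $r$, and enumerate the tasks in type $\omega$.

Call a finite family of promises \emph{aligned} if their conditions all have the same lower part, and their forests all have the same edges with labels less than $\theta$. Given an aligned family of promises whose conditions extend $r$, we can carry out either of the following moves on any one member $(p,E)$, and then restore alignment by extending the other members.
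\begin{enumerate}
\item[(i)] \emph{Fulfill a task of the first kind, or replace $(p,E)$ with the two promises of Lemma \ref{splitting} (Splitting a Promise).} No edges are added, and the lower part of $p$ is extended to some $w \in N$. Replace the lower part of every other condition in the family with $w$. Since compatibility is checked coordinatewise and the forests agree on the labels less than $\theta$, the results are promises.
\item[(ii)] \emph{Fulfill a task of the second or third kind, for some $x$ and $\tau$.} If an edge must be added, use Lemma \ref{edge} (Adding an Edge), choosing $y \ne x$ outside of all of the forests in the family. If $\tau < \theta$, add the same edge to every other forest. This creates no cycle since $y$ is new, and it retains compatibility since the members of the family agree at coordinate $\tau$.
\end{enumerate}

We define aligned families $\langle (p_s,E_s) : s \in {}^n 2 \rangle$ by induction on $n$. Let $p_\emptyset = r$ and let $E_\emptyset$ be a single vertex. Given the $n$-th family, treat its members one at a time, first making the member fulfill the $n$-th task and then splitting it in two. In the resulting family, for each $s \in {}^n 2$ the promises indexed by $s^\frown 0$ and $s^\frown 1$ extend $(p_s,E_s)$ and fulfill the $n$-th task, and their conditions disagree about $a_s \in \dot b$ for some $a_s$. By elementarity we can take $a_s \in \delta \times \omega$.

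For each $h \in {}^\omega 2$, let $q_h$ be the limit of $\langle (p_{h \res n},E_{h \res n}) : n < \omega \rangle$, as in Lemma \ref{limits} (Limits). By alignment, all of the $q_h$ have the same lower part $v$. Being a total master condition, $q_h$ forces that $\dot b \cap (\delta \times \omega)$ is equal to some set $b_h \in V$. If $h \ne h'$ and $s$ is their longest common initial segment, then exactly one of $b_h$ and $b_{h'}$ contains $a_s$. So the sets $b_h$ are pairwise distinct.

By Theorem \ref{proper}, $\q_{<\theta}$ adds no countable sequences of ordinals, so some $w \le v$ in $\q_{<\theta}$ forces that $\dot U \res (\delta+1)$ is equal to a countable tree $u \in V$. For each $h$, replacing the lower part of $q_h$ with $w$ gives an extension of $q_h$, which forces that $b_h$ is the set of predecessors of a node on level $\delta$ of $u$. Thus the countable tree $u$ has uncountably many nodes, which is a contradiction.
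\end{proof}

\section{The Main Result} \label{Main}

It remains to count cardinals and branches. We also note that $\Diamond$ holds in the extension without any additional work.

\begin{thm} \label{main}
The poset $\q = \col(\omega_1,<\!\ka) \times \p$ forces clauses (1), (3), (4), and (5) of the Main Theorem, together with $\Diamond$, $2^\omega = \omega_1$, and $2^{\omega_1} = \omega_2$. It does not change $2^\mu$ for any $\mu \ge \ka$.
\end{thm}

\begin{proof}
The poset $\q$ is a countable support product of $\ka$-many posets of size less than $\ka$. As $\ka$ is inaccessible, $|\q| = \ka$, $|\q_{<\theta}| < \ka$ for all $\theta < \ka$, and $\q$ is $\ka$-c.c.\ by the $\Delta$-system lemma. By Theorem \ref{proper}, $\q$ adds no reals and preserves $\omega_1$, while the collapse makes every ordinal less than $\ka$ have size at most $\omega_1$. So $\ka = \omega_2$ and \textsf{CH} holds in $V[G]$. Counting nice names shows that $2^{\omega_1} = \omega_2$ and that $2^\mu$ is unchanged for $\mu \ge \ka$. Clauses (3) and (4) are given by Theorem \ref{proper}.

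For (5), let $U$ be an $\omega_1$-tree in $V[G]$. We may assume that $U$ is coded by a subset of $\omega_1$. By the $\ka$-c.c., $U \in V[G_\theta]$ for some $\theta < \ka$. By Theorem \ref{branches} (No New Branches), all of the cofinal branches of $U$ are in $V[G_\theta]$, where $2^{\omega_1} < \ka$. So in $V[G]$ there are fewer than $\ka = \omega_2$ of them.

Finally, one factor of $\q$ is the poset of countable partial functions from $\omega_1$ to $2$. The other factors add no countable sequences, so $V[G]$ is an extension of an intermediate model by this poset as computed there. It is well known that this poset forces $\Diamond$ (\cite[Chapter VII, \S 8]{kunen}).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Theorem \ref{main} gives everything except \textsf{GCH}, and it gives \textsf{GCH} as well if $2^\mu = \mu^+$ for all $\mu \ge \ka$. Suppose only that $2^\mu = \mu^+$ for all $\mu \ge \nu$, where $\nu \ge \ka$ is a cardinal. The poset $\mathbb R = \col(\ka^+,\nu^+)$ is $\ka^+$-closed and has size $\nu^+$, so it forces that $2^\mu = \mu^+$ for all $\mu \ge \ka$. It adds no $\ka$-sequences, so it keeps $\ka$ inaccessible and $T$ free, and it does not change $\q$. Applying Theorem \ref{main} in $V^{\mathbb R}$, we see that $\p \times \mathbb R$ is as required.
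\end{proof}

As in \cite{KS}, all four parts of the problem in Section \ref{Introduction} are now answered.

\begin{corollary}
If $\ka$ is inaccessible, then in some generic extension $\ka = \omega_2$, $\Diamond$ holds, there are no Kurepa trees, and there is an almost Kurepa Suslin tree with $\omega_2$-many automorphisms whose square is a non-saturated Aronszajn tree.
\end{corollary}

\begin{proof}
First force $\Diamond$ with a poset of size less than $\ka$. By Jensen's construction from $\Diamond$ (\cite[Chapter V]{devlinj}), there is now a normal infinitely splitting free Suslin tree $T$. Apply Theorem \ref{main}. Forcing with $T$ over the resulting model preserves cardinals and adds a cofinal branch $b$, and the branches $f_\tau[b]$ for $\tau < \omega_2$ are distinct. So $T$ is almost Kurepa. The graphs of the $f_\tau$ are almost disjoint uncountable downwards closed subtrees of the Aronszajn tree $\bigcup_{\alpha < \omega_1} T_\alpha \times T_\alpha$.
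\end{proof}

\end{document}
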